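\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{tr.deg}

\title{A short proof of the indecomposability theorem\\ for differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freitag proved that in a differential algebraic group of differential type $n$, any family of $n$-indecomposable definable sets containing the identity generates a strongly connected differential algebraic subgroup. We prove this by a dimension count. The ingredients are the Noetherianity of the Kolchin topology and the additivity of typical differential dimension, of which we include a proof. Forking, Morley sequences, canonical bases of types and the well-ordering of Kolchin polynomials are not needed.
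\end{abstract}

In an algebraic group, irreducible subvarieties through the identity generate a closed connected subgroup. Zilber \cite{Zilber} found a model-theoretic form of this fact, in which irreducibility is replaced by a condition on cosets. Berline and Lascar \cite{BL} extended it to superstable groups, and Wagner \cite{WagnerGroups}, \cite[Theorem 5.4.5]{WagnerBook} to groups in simple theories. These extensions measure size by ranks defined from forking. For partial differential equations the customary measure is the differential type, that is, the degree of the Kolchin polynomial, and the two can be far apart. For example, Kowalski \cite{Kowalski} shows that the generic solution of the inviscid Burgers equation, which has infinite transcendence degree, has Lascar rank one.

Cassidy and Singer \cite{CS} used differential type to define strongly connected and almost simple differential algebraic groups. Freitag \cite[Theorem 3.5]{Freitag} proved the matching indecomposability theorem, which is Theorem \ref{main} below, and deduced that noncommutative almost simple groups are perfect. His is the only earlier proof known to us. It takes a type of maximal dimension in a finite product of the given sets $X_i$ and shows that each $X_i$ is small modulo the stabilizer of that type. This step combines a forking lemma from \cite{BL} with a bound on the Kolchin polynomial of a field of definition \cite[Theorem 2.13]{Freitag}. The bound is obtained from Morley sequences, canonical bases and the well-ordering of Kolchin polynomials.

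We avoid that step by showing that a suitable stabilizer is \emph{large}. Let $P$ be a finite product of the sets $X_i^{\pm1}$ whose dimension $r$ is maximal. Among the definable subsets of $P$ of dimension $r$, choose one, $Y$, with minimal closure. Counting the fibres of $Y\times Y\to YY^{-1}$ shows that the setwise stabilizer $S$ of this closure has dimension $r$. Since $X_iS$ cannot have larger dimension, $X_i/S$ has dimension zero, and indecomposability gives $X_i\subseteq S$.

Several of these ideas are borrowed. Taking a product of maximal dimension goes back to the algebraic case and is also the first step in \cite{Freitag}. The principle that a set with a small product set has a large stabilizer is Zilber's; see the introduction of \cite{Hrushovski}. The plan of first finding a large subgroup, and only then using indecomposability, is that of Wagner's theorem, which is the closest model for our argument. What we add is the choice of $Y$ by minimal closure. It takes over the role of Morley degree one, or of a type of monomial rank in \cite{BL}, and lets the argument run with typical differential dimension and ordinary setwise stabilizers.

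Section \ref{defs} fixes notation and proves the required properties of dimension. Section \ref{stab} constructs the stabilizer, and Section \ref{indec} deduces the theorem. The last two sections are not needed for the proof. Section \ref{derived} recovers the application to derived subgroups, and Section \ref{general} weakens the hypothesis on the ambient group.

\section{Definitions and notation}\label{defs}

We work in a sufficiently saturated differentially closed field $\U$ of characteristic zero with $m$ commuting derivations. The letter $k$ denotes a small differential subfield, $a$ and $b$ denote finite tuples, and $k\langle a\rangle$ is the differential field generated by $a$ over $k$. Definable sets may use parameters. The theory of $\U$ eliminates quantifiers and imaginaries, and a $k$-definable map sends $a$ to a tuple from $k\langle a\rangle$ \cite{McGrail}.

A differential algebraic group $G$ is covered by finitely many affine charts, and its operations are morphisms \cite{KolchinDAG}. These are the same as the definable groups \cite{Pillay}. The Kolchin topology on $G$ is Noetherian, translations are homeomorphisms, and the definable subsets are the constructible ones. In particular, a definable set contains a dense open subset of its closure. A \emph{differential algebraic subgroup} is a closed subgroup; equivalently, it is a definable subgroup.

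For a definable $X\subseteq G$ and a definable subgroup $L$, we write $X/L=\{xL:x\in X\}$. When measuring dimension, we use elimination of imaginaries to regard $G$ and $X/L$ as definable subsets of affine spaces. The topology on $G$ always remains the one given by its charts.

Let $\nabla_ta$ be the tuple of all derivatives of $a$ of order at most $t$.

\begin{thm}[{Kolchin \cite[Chapter II, \S12]{KolchinDAAG}}]
There is a numerical polynomial $\chi_{a/k}$ such that $\chi_{a/k}(t)=\td(\nabla_ta/k)$ for all large $t$.
\end{thm}

Kolchin polynomials are compared by their values at large $t$. Let $X$ be a nonempty $k$-definable subset of affine space. It is a finite union of nonempty $k$-open subsets of $k$-irreducible closed sets. Each piece contains a generic point over $k$, whose Kolchin polynomial bounds those of the other points of the piece. So there is a greatest polynomial among the $\chi_{a/k}$ with $a\in X$. It does not depend on $k$: for $k\subseteq K$ we have $\chi_{a/K}\le\chi_{a/k}$, with equality when $a$ is replaced by a $k$-conjugate $a'$ such that $k\langle a'\rangle$ is algebraically disjoint from $K$ over $k$. The degree of this greatest polynomial is the \emph{differential type} $\tau(X)$. Finite sets have type $-1$.

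Fix $n\in\N$ from now on, and put
\[
d(a/k)=\lim_{t\to\infty}\frac{n!\,\chi_{a/k}(t)}{t^n}\in\N\cup\{\infty\},
\qquad
d(X)=\max_{a\in X}d(a/k).
\]
We call $d(X)$ the \emph{dimension} of $X$. It is monotone under inclusion, and
\[
d(X)=0\iff\tau(X)<n,\qquad\qquad d(X)<\infty\iff\tau(X)\le n.
\]
When $\tau(X)=n$, it is the typical differential dimension of $X$.

The next lemma is well known; compare \cite{Sit} and \cite[Lemma 1.2]{Freitag}. We prove it, by the usual argument with rankings, so that nothing else about Kolchin polynomials has to be quoted.

\begin{lem}\label{add}
$d(a,b/k)=d(a/k)+d(b/k\langle a\rangle)$.
\end{lem}

\begin{proof}
We first find $c\in\N$ such that, for all $t$,
\begin{equation}\label{shift}
\td\bigl(\nabla_tb/k(\nabla_{t+c}a)\bigr)=\td\bigl(\nabla_tb/k\langle a\rangle\bigr).
\end{equation}
Take differential indeterminates $y_j$, one for each coordinate of $b$. Order their derivatives linearly, so that those of lower order come first and $u<v$ implies $\delta u<\delta v$ for each derivation $\delta$. Write $u(b)$ for the value of $u$ at $b$, and $b_{<u}$ for the tuple of values of the earlier derivatives. Call $u$ \emph{dependent} if $u(b)$ is algebraic over $k\langle a\rangle(b_{<u})$, and \emph{$c$-dependent} if it is algebraic over
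\[
F_u=k(\nabla_{c+\ord u}\,a,\ b_{<u}).
\]
Each dependent $u$ is $c$-dependent for all large $c$. If $u$ is $c$-dependent, then so is $\delta u$. Indeed, $F_{\delta u}$ contains $F_u$, $\delta F_u$ and $u(b)$, so differentiating the minimal polynomial of $u(b)$ over $F_u$ gives $\delta u(b)\in F_{\delta u}$. By Dickson's lemma, all dependent derivatives arise from finitely many of them by differentiation. Hence one $c$ serves for all of them.

Now adjoin the $u(b)$ with $\ord u\le t$ in increasing order. Over either base field in \eqref{shift}, the transcendence degree goes up exactly when $u$ is not dependent. This proves \eqref{shift}.

Additivity of transcendence degree now gives, for large $t$,
\[
\chi_{a/k}(t)+\chi_{b/k\langle a\rangle}(t)\ \le\ \chi_{(a,b)/k}(t)\ \le\ \chi_{a/k}(t+c)+\chi_{b/k\langle a\rangle}(t).
\]
The left inequality holds because $k(\nabla_ta)\subseteq k\langle a\rangle$. The right one holds because its right side is $\td(\nabla_{t+c}a,\nabla_tb/k)$, by \eqref{shift}. Multiply by $n!/t^n$ and let $t\to\infty$.
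\end{proof}

As with any additive dimension (compare \cite[Section 1]{WagnerDim}), we obtain a fibre formula.

\begin{lem}\label{fibre}
If $f\colon A\to B$ is a $k$-definable surjection of nonempty sets, then
\[
d(A)=\max_{b\in B}\,\bigl(d(b/k)+d(f^{-1}(b))\bigr).
\]
\end{lem}

\begin{proof}
Let $f(a)=b$. Since $b$ is a tuple from $k\langle a\rangle$, two applications of Lemma \ref{add} give
\[
d(a/k)=d(a,b/k)=d(b/k)+d(a/k\langle b\rangle).
\]
The fibre $f^{-1}(b)$ is defined over $k\langle b\rangle$. Maximize first over $a$ in this fibre, and then over $b$.
\end{proof}

In particular, definable bijections preserve $d$. As $n$ is arbitrary, they also preserve $\tau$, so the choice of affine representatives for $G$ and $X/L$ does not matter. Applying the lemma to the maps $A\times B\to B$ and $XL\to X/L$ gives
\begin{equation}\label{prod}
d(A\times B)=d(A)+d(B),\qquad d(XL)=d(X/L)+d(L).
\end{equation}

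\section{Stabilizers}\label{stab}

Let $G$ be a differential algebraic group.

\begin{prop}\label{key}
Let $P\subseteq G$ be a nonempty definable set with
\[
d(PP^{-1})\le d(P)=r<\infty.
\]
Then $PP^{-1}$ contains a closed subgroup $S$ of $G$ with $d(S)=r$.
\end{prop}

\begin{proof}
By Noetherianity, among the nonempty definable subsets of $P$ of dimension $r$ there is one, $Y$, whose closure $V$ is minimal. Put
\[
S=\{g\in G: gV\subseteq V\}=\bigcap_{v\in V}Vv^{-1}.
\]
This set is closed. If $g\in S$, the chain $V\supseteq gV\supseteq g^2V\supseteq\cdots$ is eventually constant, so $gV=V$. Thus $S$ is a closed subgroup.

Let $O\subseteq Y$ be dense and open in $V$. For $g\in S$, the set $gO$ is also dense and open in $V$, so it meets $O$. Hence $S\subseteq YY^{-1}\subseteq PP^{-1}$, and $d(S)\le r$.

For the reverse inequality, let $k$ be a field of definition for $G$, $Y$ and $S$. Consider the map
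\[
Y\times Y\longrightarrow YY^{-1},\qquad (a,b)\longmapsto ab^{-1}.
\]
The first projection identifies its fibre over $g$ with $Y\cap gY$. By Lemma \ref{fibre}, some $g\in YY^{-1}$ satisfies
\[
2r=d(Y\times Y)=d(g/k)+d(Y\cap gY).
\]
Both terms on the right are at most $r$, so both equal $r$. By minimality of $V$, the set $Y\cap gY$ is therefore dense in $V$. It lies in the closed set $gV$, so $V\subseteq gV$. Thus $g^{-1}\in S$, hence $g\in S$, and $d(S)\ge d(g/k)=r$.
\end{proof}

\section{Indecomposability}\label{indec}

\begin{defn}[\cite{Freitag}, \cite{CS}]
A definable set $X\subseteq G$ is \emph{$n$-indecomposable} if, for every definable subgroup $L\le G$, either $|X/L|=1$ or $\tau(X/L)\ge n$. A differential algebraic group $H$ is \emph{strongly connected} if $\tau(H/L)=\tau(H)$ for every proper definable subgroup $L$ of $H$.
\end{defn}

Thus, if $X$ is $n$-indecomposable and $1\in X$, then
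\begin{equation}\label{ind}
d(X/L)=0\ \Longrightarrow\ X\subseteq L .
\end{equation}

\begin{thm}[Freitag]\label{main}
Let $G$ be a differential algebraic group with $\tau(G)=n$. Let $(X_i)_{i\in I}$ be any family of $n$-indecomposable definable subsets of $G$, each containing $1$. Then the subgroup $H$ generated by the $X_i$ is a strongly connected differential algebraic subgroup of $G$. Moreover, $H$ is a finite product of sets $X_i^{\pm1}$, and $\tau(H)=n$ unless $H$ is trivial.
\end{thm}

\begin{proof}
Call a finite product of sets $X_i^{\pm1}$ a \emph{word}; the empty word is $\{1\}$. Words are definable subsets of $H$, and their dimensions are integers bounded by $d(G)<\infty$. Let $P$ be a word of the largest dimension $r$. Since $PP^{-1}$ is also a word, Proposition \ref{key} gives a closed subgroup $S\subseteq PP^{-1}$ with $d(S)=r$.

For each $i$, the set $X_iS$ lies in the word $X_iPP^{-1}$. So \eqref{prod} gives
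\[
r\ \ge\ d(X_iS)\ =\ d(X_i/S)+r .
\]
Hence $d(X_i/S)=0$, and $X_i\subseteq S$ by \eqref{ind}. It follows that $H\subseteq S\subseteq PP^{-1}\subseteq H$. Therefore $H=S=PP^{-1}$ is closed.

Strong connectedness follows as in \cite[Proposition 3.4]{Freitag}. A proper definable subgroup $L$ of $H$ fails to contain some $X_i$. By \eqref{ind} and \eqref{prod},
\[
0<d(X_i/L)\le d(H/L)\le d(H)<\infty ,
\]
so $\tau(H/L)=\tau(H)=n$. If $H$ is nontrivial, this applies to $L=\{1\}$.
\end{proof}

\section{Derived subgroups of strongly connected groups}\label{derived}

For completeness we derive the main application. The deduction follows \cite[Section 4]{Freitag}, which adapts the standard one for groups of finite Morley rank. Let $G$ be infinite and $n=\tau(G)$. Recall that $G$ is \emph{almost simple} if its proper definable normal subgroups all have type less than $n$.

\begin{lem}\label{core}
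Let $X\subseteq G$ be nonempty, definable and invariant under conjugation. If $L$ is a definable subgroup with $d(X/L)=0$, then $L$ contains a definable normal subgroup $N$ of $G$ with $d(X/N)=0$.
\end{lem}

\begin{proof}
By Noetherianity, the intersection $N$ of all conjugates of $L$ is the intersection of finitely many of them, say $L_1,\dots,L_s$. Conjugation gives definable bijections $X/L\to X/L_j$, and $X/N$ embeds definably in $\prod_jX/L_j$. Apply \eqref{prod}.
\end{proof}

\begin{thm}[Freitag]
Suppose that $G$ is noncommutative. If $G$ is strongly connected, then $[G,G]$ is a strongly connected differential algebraic subgroup of type $n$. If $G$ is almost simple, then $G=[G,G]$.
\end{thm}

\begin{proof}
Let $G$ be strongly connected, and let $X$ be the conjugacy class of an element $g$. Suppose that $d(X/L)=0$, and take $N$ as in Lemma \ref{core}. Then $X/N$ is the conjugacy class of $gN$ in $G/N$. It is in definable bijection with $G/Z$, where $Z$ is the preimage in $G$ of the centralizer of $gN$. So $\tau(G/Z)<n$, which forces $Z=G$. Hence $X/N$, and with it $X/L$, is a single point.

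Thus $X$ is $n$-indecomposable, and so is its left translate $g^{-1}X$, which contains $1$. As $g$ varies, these translates generate $[G,G]$. Theorem \ref{main} gives the first assertion.

Now let $G$ be almost simple. If a proper definable subgroup $L$ had $d(G/L)=0$, then Lemma \ref{core} and \eqref{prod} would give a proper definable normal subgroup $N$ with $d(N)=d(G)>0$, which is impossible. So $G$ is strongly connected. Then $[G,G]$ is a definable normal subgroup of type $n$, and must equal $G$.
\end{proof}

\section{Generalizations}\label{general}

The proof of Theorem \ref{main} uses the hypothesis $\tau(G)=n$ only to bound the dimensions of words. It therefore gives the following criterion for the case $n\ne\tau(G)$, which is discussed in \cite[Section 6]{Freitag}.

\begin{thm}
Let $G$ be any differential algebraic group, and let $H$ be generated by $n$-indecomposable definable sets $X_i$ containing $1$. Then $H$ is a differential algebraic subgroup of type at most $n$ if and only if some integer bounds the dimensions of all words in the $X_i$. In that case $H$ is strongly connected.
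\end{thm}

\begin{proof}
If $H$ is definable of type at most $n$, then $d(H)$ is such a bound. Given a bound, the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\begin{exam}
Some bound is needed for definability. Take $m=1$, $n=0$ and $G=(\U,+)$. Let $C$ be the field of constants and let $\delta z=1$. The groups $Cz^j$, for $j\in\N$, are divisible, so they have no proper subgroups of finite index and are $0$-indecomposable. They generate $C[z]$, the union of the strictly increasing chain of definable groups $\ker\delta^j$. By saturation, this union is not definable.
\end{exam}

\end{document}
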